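\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[all]{xy}
\usepackage{enumitem}
\setenumerate[1]{label=(\thesection.\arabic*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\Q{\mathcal{Q}}
\def\Sm{\mathrm{Sm}_k}
\def\e{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}
\title{Orbit Spaces and Totaro's Conjecture on $\Gm$-Actions}
\author{Claude}
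\date{Autonomous unpublished manuscript}

\begin{abstract}
Totaro conjectured that if the multiplicative group attracts a quasi-projective variety $U$ to a closed subset $Y$, then the inclusion $Y\to U$ is an $\A^1$-homotopy equivalence.
We disprove this over every field, with $U$ a smooth surface. The obstruction comes from a non-separated orbit space.
We also show that in characteristic zero $U/Y$ is always $\A^1$-contractible, however singular $U$ may be. Thus, the conjecture becomes true after one simplicial suspension.
In every characteristic, $Y$ and $U$ have the same cohomology in each theory represented by a motivic spectrum.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

This paper answers a question from B.~Totaro's \emph{Torus actions, Morse homology, and the Hilbert scheme of points on affine space}~\cite{totaro}:
\emph{if the multiplicative group $\Gm$ acts on a variety $U$ and attracts it, as $t\to0$, to a closed subset $Y$, must the inclusion $Y\to U$ be an $\A^1$-homotopy equivalence?}
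Totaro conjectured that it must (see Conjecture~\ref{conj} for the hypotheses).
Such an action is the algebraic counterpart of a gradient flow, and $Y$ corresponds to a union of descending manifolds.
The difficulty is that $\lim_{t\to0}tx$ is usually a discontinuous function of $x$, so the action does not itself provide a homotopy.
The motivating example is the Hilbert scheme of points of $\A^n$, which is attracted to the locus of subschemes supported at the origin.

In~\cite{totaro}, the inclusion is shown to be a homotopy equivalence on complex points, extending work of Hausel and Rodriguez Villegas~\cite{hrv} on the smooth case, and also on real points.
In the $\A^1$-homotopy category $H(k)$ of Morel and Voevodsky~\cite{mv}, Totaro obtained an equivalence after suspension by $S^{3,1}=S^2\wedge\Gm$, provided that $U$ is smooth and $k$ has characteristic zero.
We know of no stronger result in the literature.

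Our approach has parallels with Calcut and Gompf's study of gradient flows~\cite{cg}.
They keep the non-Hausdorff orbit space of the flow, rather than discarding it as pathological.
Near a critical point it is the orbit space of a linear hyperbolic flow, in which a line with two origins is made contractible by the critical point.
From this local triviality they deduce a global weak equivalence by McCord's theorem~\cite{mccord}.
Both halves of this idea have analogues for $\Gm$-actions.

First, we construct an algebraic orbit space for a hyperbolic fixed point lying over a curve of positive genus.
Here local triviality fails: a non-constant arc remembers which of the two origins it passes through, and no $\A^1$-homotopy changes this.
In Theorem~\ref{counter}, we deduce that Totaro's conjecture is false over every field. In our example $U$ is a smooth surface, and $Y$ and $U$ are not even abstractly isomorphic in $H(k)$.

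Second, we show that a local triviality statement does hold for maps into \emph{connected} motivic spaces, and we globalize it.
The outcome is Theorem~\ref{excision}: in characteristic zero, connected motivic spaces satisfy excision for smooth blow-ups.
This leads to Theorem~\ref{main}, which says that in characteristic zero $U/Y$ is $\A^1$-contractible and $Y\to U$ becomes an $\A^1$-homotopy equivalence after one suspension by the simplicial circle $S^1$.
No smoothness is assumed, so the theorem covers all Hilbert schemes of points of affine spaces (Example~\ref{hilb}).
By Theorem~\ref{counter}, the suspension cannot be removed.
In arbitrary characteristic, we prove the corresponding statement for cohomology theories (Corollary~\ref{cohomology}).

Several ingredients have precedents.
Balwe and Sawant~\cite{bs1,bs2} studied $\A^1$-homotopies on blown-up ruled surfaces over curves of positive genus. The observation that such homotopies constrain how a section meets a reducible fiber is theirs, and the sheaf in Theorem~\ref{counter} records an invariant of this kind.
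Limits of orbits are described as broken trajectories in~\cite{totaro}, and the closure of the graph of a flow is used as a homotopy by Harvey and Lawson~\cite{hl}.
Blow-up excision for \emph{loop spaces} is due to Morel and Voevodsky~\cite{mv}, and Voevodsky~\cite{v2} used it to compare the Nisnevich and cdh topologies up to suspension.
Our proof for connected spaces adapts the method of Quillen and Gabber (see~\cite{chk} and~\cite[\S6]{morel}) to a blow-up.

Section~\ref{definitions} states the conjecture and the results we quote. The theorems are proved in Section~\ref{main_results}. Section~\ref{examples} gives examples and says what remains open.

\section{Definitions and Preliminaries}\label{definitions}

Fix a field $k$. A \emph{variety} is a reduced, separated $k$-scheme of finite type, possibly reducible. Closed subsets carry their reduced structure, and $\Sm$ is the category of smooth varieties.
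Fibers, cofibers, pullbacks, and pushouts of spaces and of presheaves are always meant in the homotopy sense.

A \emph{motivic space} is a presheaf of spaces $Z$ on $\Sm$ that satisfies Nisnevich descent and for which each map $Z(T)\to Z(\A^1\times T)$ is an equivalence.
For any presheaf $A$, put $Z(A):=\Map(A,Z)$.
A map $A\to B$ is an \emph{$\A^1$-equivalence} if $Z(B)\to Z(A)$ is an equivalence for every motivic space $Z$. Inverting these maps gives $H(k)$. We write $LA$ for the motivic space $\A^1$-equivalent to $A$.
A scheme $X$ of finite type, smooth or not, is regarded as the presheaf $T\mapsto\Hom(T,X)$ on $\Sm$. This presheaf depends only on $X_{\mathrm{red}}$.

Given $A\to B$, let $B/A$ be the cofiber of $A_+\to B_+$. If $Z$ is pointed, then $Z(B,A)$ denotes the fiber of $Z(B)\to Z(A)$, so that $Z(B,A)=\Map_*(B/A,Z)$. A point of $Z(A)$ is \emph{null} if it lies in the component of the base point.
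The symbol $\Sigma$ denotes suspension by the simplicial circle.

If $T$ is a cofiltered limit of smooth varieties $T_\alpha$ with affine \'etale transition maps, then we put $Z(T):=\operatorname{colim}Z(T_\alpha)$. This depends only on $T$. It applies to henselizations, to their fraction fields, and to smooth schemes over either. Filtered colimits of spaces commute with pullbacks, so excision statements pass to such limits.

\begin{conjecture}[Totaro~\cite{totaro}]\label{conj}
Let $\Gm$ act on a projective $k$-scheme $X$ that has an equivariant ample line bundle. Let $Y\subset X$ be a closed invariant subset such that:
\begin{enumerate}\setcounter{enumi}{\value{equation}}
\item\label{backward} If $x\in X$ and $\lim_{t\to\infty}tx\in Y$, then $x\in Y$.
\item\label{open_fixed} The fixed set $Y^{\Gm}$ is open in $X^{\Gm}$.
\setcounter{equation}{\value{enumi}}
\end{enumerate}
Let $U:=\{x\in X\mid\lim_{t\to0}tx\in Y\}$. Then $Y\to U$ is an $\A^1$-equivalence.
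\end{conjecture}

Our positive results use only the following consequence of these hypotheses.

\begin{definition}\label{attracting}
Let $\Gm$ act on a variety $U$, and let $Y\subset U$ be closed and invariant. We call $(U,Y)$ an \emph{attracting pair} if there are a variety $\Gamma$ and morphisms $p:\Gamma\to\A^1\times U$ and $a:\Gamma\to U$ such that:
\begin{enumerate}\setcounter{enumi}{\value{equation}}
\item\label{proper} $p$ is proper and is an isomorphism over $\Gm\times U$.
\item\label{extends} Over $\Gm\times U$, the morphism $a\circ p^{-1}$ is the action.
\item\label{lands} $a$ sends $p^{-1}(0\times U)$ into $Y$.
\setcounter{equation}{\value{enumi}}
\end{enumerate}
\end{definition}

The next claim is essentially contained in Totaro's analysis of broken trajectories. We include a proof.

\begin{claim}\label{broken}
Under the hypotheses of Conjecture~\ref{conj}, $U$ is open in $X$ and $(U_{\mathrm{red}},Y)$ is an attracting pair.
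\end{claim}

\begin{proof}
We may assume that $X$ is reduced. Embed $X$ equivariantly in the space of lines of a representation $V=\bigoplus V_j$, where $t$ acts on $V_j$ by $t^j$.
Let $K\supset k$ be a field with a discrete valuation $v$ trivial on $k$, and let $x=[\sum x_j]\in X(K)$.
For $x_j\neq0$, let $v(x_j)$ be the least valuation of a coordinate of $x_j$. Let $\bar x_j$ be the reduction of a scalar multiple of $x_j$ having valuation $0$.

For rational $r$, choose an element $\tau$ of valuation $r$ in a valued extension of $K$, and let $y(r)\in X$ be the specialization of $\tau x$.
Then $y(r)=[\sum c_j\bar x_j]$, where the $c_j$ are nonzero scalars and $j$ runs over the indices minimizing $v(x_j)+jr$.
There is only one such index unless $r$ is one of finitely many exceptional values.
Hence $y(r)$ is a constant fixed point on each interval free of exceptional values. For every $r$ and small $\e>0$:
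\begin{equation}\label{limits}
\lim_{t\to0}t\,y(r)=y(r+\e)\quad\text{and}\quad\lim_{t\to\infty}t\,y(r)=y(r-\e).
\end{equation}
Suppose that the specialization $y(0)$ of $x$ lies in $U$. Then $y(\e)\in Y$.
If $y(r-\e)\in Y$, then $y(r)\in Y$ by~\ref{backward} and~\eqref{limits}, and then $y(r+\e)\in Y$ because $Y$ is closed and invariant.
Crossing the exceptional values one at a time gives:
\begin{equation}\label{all_r}
y(r)\in Y\quad\text{for all }r>0.
\end{equation}

For large $r$, the point $y(r)$ is the specialization of the fixed point $\lim_{t\to0}tx$. So~\ref{open_fixed} and~\eqref{all_r} give $x\in U$.
Every specialization in a noetherian scheme is realized by a discrete valuation ring, so $U$ is stable under generization.
Also, $U$ is constructible, since $x\mapsto\lim_{t\to0}tx$ is a morphism on each locus where the least $j$ with $x_j\neq0$ is constant.
Thus, $U$ is open.

Let $\Gamma\subset\A^1\times U\times X$ be the closure of $\{(t,x,tx)\mid t\neq0\}$, with projections $p$ and $a$ to $\A^1\times U$ and $X$.
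A point of $\Gamma$ over $t=0$ is the specialization of some $(\tau,x,\tau x)$ with $v(\tau)>0$ and $y(0)\in U$. Its last coordinate lies in $Y$ by~\eqref{all_r}.
As $Y\subset U$ and $U$ is invariant, $a$ takes values in $U$. Conditions~\ref{proper}--\ref{lands} follow.
\end{proof}

A \emph{smooth pair} $(X,W)$ consists of a smooth variety and a smooth, nowhere dense, closed subvariety. Let $B$ be the blow-up of $X$ along $W$, let $E$ be its exceptional divisor, and form the pushout of presheaves:
\[
P(X,W):=W\sqcup_E B.
\]
It maps to $X$, and it equals $X$ when $W$ is empty or a divisor. We quote five results.
\begin{enumerate}\setcounter{enumi}{\value{equation}}
\item\label{purity} The quotient $X/(X-W)$ is $\A^1$-equivalent to the Thom space of the normal bundle of $W$. This is natural for morphisms $X'\to X$ transverse to $W$~\cite[\S3, Thm.~2.23]{mv}.
\item\label{mv_blowup} The map $P(X,W)/(X-W)\to X/(X-W)$ is an $\A^1$-equivalence \cite[\S3, Prop.~2.29]{mv}. Hence, $X/P(X,W)$ is $\A^1$-contractible.
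\item\label{pi0} For any presheaf $A$, the map $\pi_0A\to\pi_0LA$ is surjective after Nisnevich sheafification, and so on function fields of smooth varieties~\cite[\S2, Cor.~3.22]{mv}.
\item\label{stalks} Consider a map between presheaves of spaces on the \'etale $X$-schemes, both satisfying Nisnevich descent. If it is an equivalence on every henselian stalk, then it is an equivalence on $X$~\cite[\S3, Prop.~1.16]{mv}.
\item\label{scdh} Let $k$ have characteristic zero. The \emph{scdh topology} on $\Sm$ is generated by the Nisnevich covers and the covers $\{B\to X,\,W\to X\}$. Suppose that $Z$ is a motivic space and $Z(X)\to Z(P(X,W))$ is an equivalence for all smooth pairs. Then $Z(-)$ takes scdh-local weak equivalences of presheaves to equivalences (\cite[\S4]{v2} together with~\cite{v1}).
\setcounter{equation}{\value{enumi}}
\end{enumerate}
Result~\ref{stalks} plays the part for us that McCord's theorem plays in~\cite{cg}.

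\section{Main Results}\label{main_results}

\begin{theorem}\label{counter}
Conjecture~\ref{conj} is false over every field $k$.
More precisely, let $C$ be an elliptic curve over $k$ and let $c\in C(k)$. Let $X$ be the blow-up of $C\times\PP^1$ at $(c,0)$, with $\Gm$ scaling the second factor. Let $Y$ and $U$ be the preimages of $C\times0$ and $C\times\A^1$.
Then the hypotheses of the conjecture hold, but $Y$ and $U$ are not isomorphic in $H(k)$.
\end{theorem}

\begin{proof}
Let $E$ be the exceptional curve. A large multiple of the pullback of $c\times\PP^1+C\times\infty$, minus $E$, is an invariant ample divisor.
The blow-down map is equivariant, so it commutes with limits of orbits. Therefore, $\lim_{t\to\infty}tx\in Y$ exactly when $x\in Y$, and $\lim_{t\to0}tx\in Y$ exactly when $x\in U$.
All fixed points lie over $C\times\{0,\infty\}$, which gives~\ref{open_fixed}.

Let $\pi:U\to C$ be the projection. Let $C_0$ and $F$ be the strict transforms of $C\times0$ and $c\times\A^1$. Then:
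\[
Y=C_0\cup E,\qquad \pi^*c=E+F,\qquad C_0\cap F=\emptyset.
\]
If $s$ is a local parameter at $c$ and $w$ is the coordinate on $\A^1$, then $(w,s/w)$ are local parameters at $E\cap F$. In them the action is the hyperbolic flow $(tw,t^{-1}s/w)$.
The orbit space of $U-U^{\Gm}$ is the curve $C$ with $c$ doubled, the two copies of $c$ being the orbits contained in $E$ and in $F$.
We now define a sheaf that identifies these two points, but records how much of a non-constant arc passes through the second one.

For a connected smooth variety $T$, let $\Q(T)$ be the set of pairs $(g,D)$, where $g:T\to C$ is a morphism and $D$ is a divisor on $T$ satisfying:
\begin{equation}\label{Qdef}
\begin{cases}
D=0 & \text{if $g$ is constant with value $c$,}\\
0\le D\le g^*c & \text{otherwise.}
\end{cases}
\end{equation}
Let $h:T'\to T$ be a morphism of connected smooth varieties.
If $gh$ is constant with value $c$, then put $h^*(g,D):=(gh,0)$.
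Otherwise $h(T')$ is not contained in the support of $D$, and we put $h^*(g,D):=(gh,h^*D)$.
These restrictions are compatible with composition. Extend $\Q$ to $\Sm$ by taking products over components.

\begin{claim}\label{Q_motivic}
The presheaves of sets $C$ and $\Q$ are motivic spaces.
\end{claim}

\begin{proof}[Proof of Claim~\ref{Q_motivic}]
An \'etale morphism of connected smooth varieties is dominant, so it preserves the case distinction in~\eqref{Qdef}.
Morphisms to $C$ and effective Cartier divisors both satisfy \'etale descent. Hence, $C$ and $\Q$ are \'etale sheaves.

Let $T$ be connected and let $(g,D)\in\Q(\A^1\times T)$.
As $C$ has positive genus, $g$ is constant on the generic fiber of $\A^1\times T\to T$. So, $g$ is pulled back from a unique $g_0:T\to C$.
If $g_0$ is not constant with value $c$, then each prime component of $g^*c$ is the product of $\A^1$ with a prime component of $g_0^*c$. Thus, $D=\A^1\times D_0$ for a unique $D_0$ with $0\le D_0\le g_0^*c$.
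Therefore, $\Q(T)\to\Q(\A^1\times T)$ is bijective.
\end{proof}

In particular, maps in $H(k)$ from a presheaf of sets to $C$ or to $\Q$ are the same as maps of presheaves.

\begin{claim}\label{Y_factors}
Every map $Y\to\Q$ factors through $\pi|Y:Y\to C$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{Y_factors}]
A connected smooth variety is integral, so any morphism from it to $Y$ lands in $C_0$ or in $E$.
Hence, $\Q(Y)=\Q(C_0)\times_{\Q(k)}\Q(E)$.
An element of $\Q(E)$ is constant on each of the two standard affine lines covering $E\cong\PP^1$, and these lines share a rational point. So, $\Q(E)=\Q(k)$.
Thus, $\Q(Y)=\Q(C_0)$, and $\pi$ maps $C_0$ isomorphically to $C$.
\end{proof}

Let $q:U\to\Q$ be the map given by $(\pi,F)\in\Q(U)$.
Suppose that $Y$ and $U$ are isomorphic in $H(k)$. By the two claims, $q$ factors as:
\[
\xymatrix{U\ar[r]^-{h}&C\ar[r]^-{(g,D)}&\Q}
\]
for some morphism $h$. This means that $gh=\pi$ and $h^*D=F$.
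As $\pi$ is not constant, $g$ is finite. So, $h$ sends the connected set $E\cup F=\pi^{-1}(c)$ to a single point.
But then the support of $h^*D$ contains both of $E$ and $F$ or neither of them. This contradiction proves Theorem~\ref{counter}.
\end{proof}

\begin{remarks}\label{counter_remarks}
(1) The failure of the inclusion itself can be seen at once: the distinct maps $(\pi,F)$ and $(\pi,0)$ from $U$ to $\Q$ agree on $Y$. As $\Q$ is an \'etale sheaf, passing to the \'etale topology does not repair the conjecture.

(2) The two origins of the orbit space have the same image $(c,0)\in\Q(k)$. However, the two copies of $C$ through them give the distinct elements $(\mathrm{id},0)$ and $(\mathrm{id},c)$ of $\Q(C)$, and these stay distinct on every neighborhood of $c$. This is where the local triviality found in~\cite{cg} breaks down.
\end{remarks}

We turn to the positive results. An \emph{abstract blow-up} consists of a proper morphism of varieties $p:X'\to X$ and a closed subset $W\subset X$ such that $p$ is an isomorphism over $X-W$.
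Call a presheaf $Z$ on all varieties \emph{excisive} if for every abstract blow-up the map:
\begin{equation}\label{abstract}
Z(X)\to Z(X')\times_{Z(p^{-1}(W))}Z(W)
\end{equation}
is an equivalence.

\begin{theorem}\label{relative}
Let $(U,Y)$ be an attracting pair over any field. Let $Z$ be an excisive, $\A^1$-invariant presheaf of pointed spaces on varieties. Then the fiber $Z(U,Y)$ of $Z(U)\to Z(Y)$ is contractible.
\end{theorem}

\begin{proof}
Let $\Gamma$, $p$, and $a$ be as in Definition~\ref{attracting}. Define:
\[
\Delta:=(0\times U)\cup(\A^1\times Y)\subset\A^1\times U\quad\text{and}\quad\Delta':=p^{-1}(\Delta)\subset\Gamma.
\]
The inclusion $0\times U\to\Delta$, with the closed subset $\A^1\times Y$, is an abstract blow-up. Hence:
\[
Z(\Delta)\simeq Z(0\times U)\times_{Z(0\times Y)}Z(\A^1\times Y)\simeq Z(0\times U).
\]
It follows that $Z(\A^1\times U)\to Z(\Delta)$ is an equivalence, so $Z(\A^1\times U,\Delta)$ is contractible.
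By~\ref{proper}, $p$ and $\Delta$ form an abstract blow-up. Therefore, $Z(\Gamma,\Delta')$ is contractible as well.

By~\ref{extends}, \ref{lands}, and invariance of $Y$, we have $a(\Delta')\subset Y$. Let $\sigma(x):=p^{-1}(1,x)$. The composition of maps of pairs:
\[
\xymatrix{(U,Y)\ar[r]^-{\sigma}&(\Gamma,\Delta')\ar[r]^-{a}&(U,Y)}
\]
is the identity. So, $Z(U,Y)$ is a retract of a contractible space.
\end{proof}

Each object of the stable motivic homotopy category $SH(k)$ defines a cohomology theory on all varieties, given by an excisive, $\A^1$-invariant presheaf of spectra~\cite{cisinski}. Homotopy $K$-theory is an example. Applying Theorem~\ref{relative} to every space of such a spectrum gives the following.

\begin{corollary}\label{cohomology}
For an attracting pair over any field, $Y\to U$ induces an isomorphism in every cohomology theory represented in $SH(k)$.
\end{corollary}

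General motivic spaces are not excisive (see Example~\ref{not_excisive}). So, Theorem~\ref{relative} does not yet say anything about $H(k)$. The next theorem bridges this gap.

\begin{theorem}\label{excision}
Let $k$ have characteristic zero. Let $Z$ be a pointed motivic space such that $Z(K)$ is connected for every finitely generated field $K$ over $k$. Then, for every smooth pair $(X,W)$, the map $Z(X)\to Z(P(X,W))$ is an equivalence.
\end{theorem}

\begin{proof}
The heart of the proof is the local statement in Claim~\ref{local}. We begin with the step that lowers the codimension.

\begin{claim}\label{peel}
Let $S$ be a smooth variety and let $W'\subset S$ be cut out transversally by functions $x_2,\ldots,x_m$, where $m\ge2$. Let $W:=0\times W'\subset\A^1\times S$.
Then there are a presheaf $P^\circ$, an $\A^1$-equivalence $P^\circ\to P(S,W')$, and a map $P^\circ\to P(\A^1\times S,W)$ whose cofiber is $\A^1$-contractible.
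\end{claim}

\begin{proof}[Proof of Claim~\ref{peel}]
Let $x_1$ be the coordinate on $\A^1$. The blow-up $B$ of $\A^1\times S$ along $W$ is defined in $\A^1\times S\times\PP^{m-1}$ by the equations $x_iu_j=x_ju_i$, and $E=W\times\PP^{m-1}$.
Define:
\[
F:=\{u_2=\cdots=u_m=0\}\cong\A^1\times W',\qquad B^\circ:=B-F,\qquad E^\circ:=E-F.
\]
Let $P^\circ:=W\sqcup_{E^\circ}B^\circ$.

Let $B'$ be the blow-up of $S$ along $W'$, with exceptional divisor $E'$. Forgetting $x_1$ and $u_1$ defines a morphism $B^\circ\to B'$.
On the chart $u_i=1$, where $i\ge2$, we have $x_1=u_1x_i$, and $u_1$ is a free coordinate.
Thus, $B^\circ$ is a line bundle over $B'$, and $E^\circ$ is its restriction to $E'$. Hence, $P^\circ\to P(S,W')$ is an $\A^1$-equivalence.

The cofiber of $P^\circ\to P(\A^1\times S,W)$ is the cofiber of:
\begin{equation}\label{thom}
E/E^\circ\to B/B^\circ.
\end{equation}
The functions $u_2/u_1,\ldots,u_m/u_1$ cut out $F$ transversally in $B$, and they cut out $E\cap F=0\times W'$ transversally in $E$.
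By~\ref{purity}, the map~\eqref{thom} is the map of Thom spaces of trivial bundles induced by $0\times W'\to\A^1\times W'$. So, it is an $\A^1$-equivalence.
\end{proof}

For a field $\kappa$, let $\kappa\{x_1,\ldots,x_d\}$ denote the henselization of $\kappa[x_1,\ldots,x_d]$ at the origin.

\begin{claim}\label{local}
Let $\kappa$ be finitely generated over $k$ and let $X=\Spec\kappa\{x_1,\ldots,x_d\}$. Let $W$ be empty, or let $W=\{x_1=\cdots=x_m=0\}$ with $1\le m\le d$. Then $Z(P(X,W))$ is connected.
\end{claim}

\begin{proof}[Proof of Claim~\ref{local}]
We induct on $d$. The case $d=0$ is the hypothesis on $Z$.
Let $d\ge1$. The cases $W=\emptyset$ and $m=1$ make the same assertion, so we may assume $W\neq\emptyset$.
Let $\xi\in Z(P(X,W))$. We must show that $\xi$ is null.

The function field of $X$ is a union of finitely generated fields, so $\xi$ is null at the generic point of $X-W$.
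Hence, $\xi$ is null on $X-V(f)$ for some nonzero function $f$ vanishing on $W$.
As $f$ is algebraic over $\kappa[x_1,\ldots,x_d]$, it divides a nonzero polynomial, namely the constant term of an algebraic relation of least degree. So, we may assume that $f$ is a polynomial.

The field $\kappa$ is infinite. Choose a vector in $\kappa^d$, outside the linear subspace defining $W$, at which the top-degree part of $f$ does not vanish.
Make a linear change of coordinates so that this is the first basis vector and $W$ retains its equations. After scaling, $f$ is monic in $x_1$.

Put $S:=\Spec\kappa\{x_2,\ldots,x_d\}$ and $A:=\A^1\times S$. Then $X$ is the henselization of $A$ at the origin.
By Hensel's lemma, $f=f_0f_1$ in $\mathcal{O}(S)[x_1]$, where $f_0$ is monic and reduces to a power of $x_1$ at the closed point of $S$, and $f_1$ does not vanish at the origin.
The closed subscheme $T:=V(f_0)\subset A$ is finite over $S$ and local, so it is henselian.
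The preimage of $T$ in any \'etale neighborhood of the origin is therefore the disjoint union of a copy of $T$ and a closed subset, which we may delete.
Thus, $X$ is a cofiltered limit of affine \'etale $A$-schemes that are isomorphisms over $T$.
Moreover, $X-T=X-V(f)$, and $W$ is identified with $0\times W'\subset T$, where $W':=\{x_2=\cdots=x_m=0\}\subset S$.

Blowing up commutes with \'etale base change, and $W\subset T$. So, Nisnevich excision applied to the blow-up of $A$ gives a pullback square:
\[
\xymatrix{
Z(P(A,W))\ar[r]\ar[d]&Z(P(X,W))\ar[d]\\
Z(A-T)\ar[r]&Z(X-T).}
\]
Since $\xi$ is null on $X-T$, it glues with the base point of $Z(A-T)$. Hence, $\xi$ is the restriction of some $\xi'\in Z(P(A,W))$, and it suffices to show that $\xi'$ is null.

If $m=1$, then $Z(P(A,W))=Z(A)\simeq Z(S)$, which is connected by induction.
If $m\ge2$, then apply Claim~\ref{peel} to the smooth varieties approximating $S$ and pass to the limit.
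We find that $Z(P^\circ)\simeq Z(P(S,W'))$, which is connected by induction, and that $Z(P(A,W))\to Z(P^\circ)$ has contractible fiber. Thus, $\xi'$ is null in this case too.
\end{proof}

Now, let $(X,W)$ be any smooth pair. For $X'$ \'etale over $X$, write $W_{X'}$ for the preimage of $W$, and consider:
\begin{equation}\label{sheaf_map}
Z(X')\to Z(P(X',W_{X'})).
\end{equation}
Both sides satisfy Nisnevich descent in $X'$, the right side because it is a pullback of three presheaves that do.
By~\ref{mv_blowup}, the fiber of~\eqref{sheaf_map} over the base point is contractible.

In characteristic zero, the henselization of $X'$ at a point contains a copy of its residue field $\kappa$ over $k$. A regular system of parameters adapted to $W_{X'}$ then identifies the henselized pair with one of those in Claim~\ref{local}.
So, each stalk of~\eqref{sheaf_map} is a map with connected target and contractible fiber, and hence is an equivalence.
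By~\ref{stalks}, the map~\eqref{sheaf_map} is an equivalence for $X'=X$. This proves Theorem~\ref{excision}.
\end{proof}

\begin{theorem}\label{main}
Let $k$ have characteristic zero and let $(U,Y)$ be an attracting pair, for instance any pair as in Conjecture~\ref{conj}. Then $U/Y$ is $\A^1$-contractible.
Consequently, $\Sigma(Y_+)\to\Sigma(U_+)$ is an $\A^1$-equivalence, and so is $\Sigma Y\to\Sigma U$ for any base point in $Y(k)$.
\end{theorem}

\begin{proof}
Let $Z:=L(U/Y)$. We first check that Theorem~\ref{excision} applies to $Z$.
Let $K$ be finitely generated over $k$ and let $x\in U(K)$.
By~\ref{proper} and the valuative criterion, the morphism $t\mapsto(t,x)$ from $\A^1_K$ to $\A^1\times U$ lifts to $\Gamma$.
Composing with $a$ gives a morphism $\A^1_K\to U$ that sends $1$ to $x$ and $0$ into $Y$.
So, $x$ is null in $Z(K)$. By~\ref{pi0}, $Z(K)$ is connected.
Theorem~\ref{excision} and~\ref{scdh} now show that $Z(-)$ takes scdh-local weak equivalences to equivalences.

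\begin{claim}\label{all_varieties}
The presheaf $X\mapsto Z(X)=\Map(X,Z)$ on all varieties is excisive.
\end{claim}

\begin{proof}[Proof of Claim~\ref{all_varieties}]
Let $p:X'\to X$ and $W\subset X$ be an abstract blow-up, and let $R:=X'\sqcup_{p^{-1}(W)}W$ as a presheaf on $\Sm$.
Since $p^{-1}(W)\to X'$ is a monomorphism, $R$ is a presheaf of sets. The target of~\eqref{abstract} is $Z(R)$. So, it suffices to show that $R\to X$ is scdh-locally bijective.

Let $T$ be smooth and connected, and let $g:T\to X$.
If $g(T)\subset W$, then every lift of $g$ to $X'$ lands in $p^{-1}(W)$, so $g$ has exactly one preimage in $R(T)$.
Otherwise, any two lifts agree on the dense open set $g^{-1}(X-W)$, so $g$ has at most one preimage. This proves local injectivity.

We show that $g$ lifts locally to $R$ by induction on $\dim T$. We may assume $g(T)\not\subset W$.
The closure $T'$ of $g^{-1}(X-W)$ in $T\times_XX'$ is proper and birational over $T$.
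By Hironaka's theorem~\cite{hironaka}, some composition $T_n\to\cdots\to T_0=T$ of blow-ups along smooth, nowhere dense centers factors through $T'$.
The variety $T_n$ and the centers together form an scdh cover of $T$.
The morphism $g$ lifts on $T_n$ by construction, and it lifts locally on each center by induction.
\end{proof}

The presheaf in Claim~\ref{all_varieties} is also $\A^1$-invariant, because $\A^1\times X\to X$ is an $\A^1$-equivalence for every presheaf $X$.
By Theorem~\ref{relative}, the space:
\[
Z(U,Y)=\Map_*(U/Y,Z)\simeq\Map_*(Z,Z)
\]
is contractible. Thus, the identity of $Z$ is null, and $Z$ is contractible.
The remaining assertions follow from the cofiber sequences $U/Y\to\Sigma(Y_+)\to\Sigma(U_+)$ and $U/Y\to\Sigma Y\to\Sigma U$.
\end{proof}

\section{Examples and Questions}\label{examples}

\begin{example}\label{hilb}
Let $R=\bigoplus_{j\ge0}R_j$ be a finitely generated graded $k$-algebra, so that the action of $\Gm$ on $\Spec R$ extends to the monoid $\A^1$.
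Let $h:U\to\Spec R$ be a proper equivariant morphism from a variety, and let $Y:=h^{-1}(\Spec R_0)$.
The variety of triples $(t,x,y)$ with $h(y)=t\,h(x)$ is proper over $\A^1\times U$. The closure in it of the graph of the action satisfies~\ref{proper}--\ref{lands}. So, $(U,Y)$ is an attracting pair.

Take for $h$ the Hilbert--Chow morphism of the reduced Hilbert scheme $\Hilb_d(\A^n)$. Then $Y$ is the locus $\Hilb_d(\A^n,0)$ of subschemes supported at the origin.
For all $d$ and $n$, Theorem~\ref{main} gives an $\A^1$-equivalence:
\[
\Sigma\Hilb_d(\A^n,0)\to\Sigma\Hilb_d(\A^n)
\]
in characteristic zero, and Corollary~\ref{cohomology} applies in every characteristic.
These schemes are singular in general, so they are not covered by the suspension theorem of~\cite{totaro}.
\end{example}

\begin{example}\label{not_excisive}
Connectedness is needed in Theorem~\ref{excision}. In the notation of Theorem~\ref{counter}, $U$ is the blow-up of $C\times\A^1$ at a point.
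The element $(\pi,F)\in\Q(U)$ restricts on $E$ to the constant $(c,0)$. It therefore defines an element of $\Q(U)\times_{\Q(E)}\Q(k)$.
It does not come from $\Q(C\times\A^1)=\Q(C)$, since $F$ is not a multiple of $E+F$.
Thus, this smooth blow-up square is not a pushout in $H(k)$, although its suspension is one by~\ref{mv_blowup}.
\end{example}

\begin{example}\label{rational}
Repeat the construction of Theorem~\ref{counter} with $C=\PP^1$ and $c=0$.
Cover $U$ by the preimages $U_0$ and $U_\infty$ of $\PP^1-\infty$ and $\PP^1-0$.
Then $U_0$ is a line bundle over $E$, and $Y\cap U_0$ is the union of its zero section and one fiber. Scaling the fibers contracts both onto $E$.
Each of $U_\infty$ and $U_0\cap U_\infty$ is the product of $\A^1$ with its intersection with $Y$.
By Zariski gluing, $Y\to U$ is an $\A^1$-equivalence.
An elliptic curve and $\PP^1$ have isomorphic henselizations at rational points. So, the failure of Conjecture~\ref{conj} cannot be read off from the \'etale-local structure of the action.
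\end{example}

\begin{question}
The variety $Y$ of Theorem~\ref{counter} is not $\A^1$-connected.
Does Conjecture~\ref{conj} hold when $Y$ is $\A^1$-connected?
This would remove the suspension in Example~\ref{hilb}, as asked in~\cite{totaro}. We have not proved it. Theorem~\ref{main} controls the fiber of $Z(U)\to Z(Y)$ over the constant map, but not the other fibers.
\end{question}

\begin{question}
Does Theorem~\ref{main} hold in positive characteristic?
Our proof uses resolution of singularities in~\ref{scdh} and in Claim~\ref{all_varieties}. Without it we obtain only Theorem~\ref{relative} and Corollary~\ref{cohomology}.
\end{question}

\end{document}
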